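\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assume}{Assumption}
\newtheorem{rmk}{Remark}
\newtheorem{example}{\it Example}
\newcommand{\Real}{\mathbb{R}}

\begin{document}

\title{Lyapunov-like Conditions of Saddle Avoidance for Steepest Descent with Exact Line Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that steepest descent with exact line search, the method of Cauchy, generically avoids saddle points. For every real-analytic objective and almost every linear perturbation of it, the initial points attracted by strict saddles form a null set. For a fixed $C^3$ objective whose Hessian has rank at least two almost everywhere, the same holds for all Morse--Bott saddles and almost every choice of the inner product. Some genericity is necessary. In contrast to earlier avoidance results, the step sizes are neither prescribed nor eventually constant, and the line search is not modified. The analysis rests on a forward invariant set that has the saddle on its boundary. As illustrations we obtain almost sure convergence to minimizers for generic objectives and for low-rank matrix approximation.
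\end{abstract}

\section{Introduction}

Guarantees for descent methods are, to a large extent, statements about the asymptotic behavior of discrete-time dynamical systems. A useful method should approach a critical point, and it should also pass by those critical points which are not minima.

Most techniques for proving the second property treat a saddle as an unstable fixed point of a smooth map. This suits gradient descent with a constant step. It does not suit the oldest version of the method \cite{Cauchy,Curry}, in which the objective is minimized along each search line. We first recall the notions needed to discuss this case.

\subsection{Notation and basic notions}

Throughout, $n\ge2$, $f:\Real^n\to\Real$, and $\|\cdot\|$ is the Euclidean norm or the induced matrix norm. The words \emph{null} and \emph{almost every} refer to Lebesgue measure. The letter $C$ denotes positive constants that may change from line to line.

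A critical point $p$ is a \emph{strict saddle} if $\nabla^2f(p)$ has a negative eigenvalue. It is \emph{Morse--Bott} if near $p$ the critical set is a $C^1$ manifold whose tangent spaces are the kernels of the Hessian. Every nondegenerate critical point is Morse--Bott. A method \emph{avoids} a set of saddles if the initial points whose orbits converge to one of them form a null set.

We will use the following \emph{cone criterion}: if every point of a set $E$ is the vertex of an open truncated cone disjoint from $E$, then $E$ is null. Indeed, no point of $E$ is then a density point of the closure of $E$.

\subsection{Motivating Examples}

Two examples display the local and the global difficulty.

\begin{example}\normalfont
Let $f(x)=\frac12x^THx$, $H=\mathrm{diag}(1,10,-1)$, and $g=Hx$. Where it exists, the exact step is $\alpha=\|g\|^2/g^THg$. It depends only on the direction of $g$ and is unbounded in every neighborhood of the saddle, so there is no linearization to examine. Moreover, if $g$ points along the first axis then $\alpha=1$, and $I-\alpha H$ stretches the second axis by $9$ and the third only by $2$. The direction of negative curvature need not be the most unstable one.
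\end{example}

\begin{example}\label{ex:bad}\normalfont
This is a variant of a constant-step example in \cite{MB1}. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
f(x)=\tfrac12\|x\|^2-\chi(\|x\|)\,x_2^2,\qquad x\in\Real^2 .
\]
The origin is a nondegenerate saddle. If $\|x\|>2$ and $|x_2|<|x_1|$ then $\nabla f(x)=x$, and the origin is the only stationary point of $f$ on the search line. An open set therefore reaches the saddle in one exact step.
\end{example}

Thus an avoidance theorem needs a local argument without linearization, and a genericity hypothesis that rules out collapses as in Example \ref{ex:bad}.

\subsection{Class of Methods}

An \emph{exact line search} assigns to pairs $(x,d)$ with $\nabla f(x)^Td>0$ a number $\alpha(x,d)>0$ such that $x'=x-\alpha(x,d)d$ satisfies
\begin{equation}\label{eq:exact}
\nabla f(x')^Td=0,\qquad f(x')\le f(y)\ \mbox{ for all } y\in[x,x'].
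\end{equation}
It may be undefined for some pairs. The standard choices are the first stationary point on the ray and the first global minimizer on the ray. Given a symmetric positive definite matrix $P$, the \emph{metric}, we study
\begin{equation}\label{eq:method}
x_{k+1}=x_k-\alpha_kP\nabla f(x_k),\qquad \alpha_k=\alpha(x_k,P\nabla f(x_k)).
\end{equation}
Cauchy's method is the case $P=I$. An orbit that reaches a critical point stops and is regarded as converging to it. An orbit on which the search becomes undefined has no limit. All other orbits are called \emph{infinite}.

\subsection{Extension of Lyapunov's idea onto greedy steps}

The questions we address are these:
\begin{enumerate}
\item Can a set of positive measure approach a strict saddle of $f$ under (\ref{eq:method}) while staying close to it?
\item If not, when does it follow that the saddle is avoided globally?
\end{enumerate}
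For small constant steps both were answered by Lee, Simchowitz, Jordan and Recht \cite{Lee16}; see also \cite{Lee19,SM}. Prescribed step schedules are treated in \cite{PPW,MB2}. Already in \cite{Lee16} it is remarked that methods with precise line search may still get stuck at saddles, and greedy step rules are left as an open problem. The closest work is that of Mu\c{s}at and Boumal \cite{MB1}. They ask the question for standard line searches, and prove avoidance, for almost every initial step, for a backtracking rule modified so that its step eventually becomes constant. To our knowledge no avoidance result was available for exact line search.

We answer both questions for exact line search at all Morse--Bott saddles (Corollary \ref{cor:local} and Theorem \ref{thm:metric}), and hence at all saddles of a generic analytic objective (Theorem \ref{thm:tilt}). For the other strict saddles of analytic functions we obtain avoidance only along orbits with bounded steps.

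Our local argument resembles that of Gorban, Tyukin, Steur and Nijmeijer \cite{GTSN}. They study an unstable equilibrium by comparing a Lyapunov-like function with a monotone scalar variable $\lambda$. The comparison yields forward invariant sets that have the equilibrium on their boundary, together with dual criteria of escape, and it needs no convergence rates. Here $\lambda$ is the length of the path still to be travelled. It is compared with a quantity $\beta$ measuring how far the gradient is from an eigenvector of the Hessian. On quadratics $\beta$ is non-decreasing, a discovery of Akaike \cite{Akaike}; see also \cite{Forsythe}. In general it is not, but a set $\{\beta>M\lambda\}$ is forward invariant. Orbits that enter this set settle into a zigzag, and orbits that stay outside converge quadratically. Each behavior is then shown to be exceptional by a cone argument in the tradition of \cite{Chetaev}. The plan of pulling null sets back for almost every value of a parameter follows \cite{MB1}.

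Section \ref{sec:form} lists the assumptions, and Section \ref{sec:main} contains the main results. Applications are given in Section \ref{sec:ex}, conclusions in Section \ref{sec:concl}, and an auxiliary lemma in the Appendix.

\section{Problem Formulation}\label{sec:form}

The first assumption is in force everywhere.

\begin{assume}\label{as:1}
$f\in C^3(\Real^n)$, and $\alpha(\cdot,\cdot)$ is an exact line search given by a Borel function on a Borel set.
\end{assume}
Both standard choices are Borel. The second assumption is used only in Theorem \ref{thm:metric}.

\begin{assume}\label{as:2}
$\nabla^2f(x)$ has rank at least two for almost every $x$.
\end{assume}
For analytic $f$ it suffices that the rank be at least two at one point.

The substitution $x=P^{1/2}y$ turns (\ref{eq:method}) into the method with $P=I$ and preserves the steps $\alpha_k$ and the types of critical points. We therefore take $P=I$ until Section \ref{sec:global}, and also in the Appendix. Along an infinite orbit put
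\[
g_k=\nabla f(x_k),\quad r_k=\|g_k\|,\quad e_k=g_k/r_k,\quad s_k=\|x_{k+1}-x_k\|=\alpha_kr_k,
\]
\[
\mu_k=1/\alpha_k,\qquad \beta_k=\mu_kr_{k+1}/r_k .
\]
Let $H_k$ be the average of $\nabla^2f$ over $[x_k,x_{k+1}]$. Then $g_{k+1}=g_k-\alpha_kH_kg_k$, and with (\ref{eq:exact}) this gives
\begin{equation}\label{eq:basic}
H_ke_k=\mu_ke_k-\beta_ke_{k+1},\qquad e_k^Te_{k+1}=0 .
\end{equation}
If $\|\nabla^2f\|\le L$ on $[x_k,x_{k+1}]$, then
\begin{equation}\label{eq:decrease}
\mu_k\le L,\qquad \beta_k\le L,\qquad f(x_k)-f(x_{k+1})\ge r_k^2/(2L).
\end{equation}
The last bound follows from (\ref{eq:exact}) with $y=x_k-g_k/L$.

For $z=(x,r,e)\in\Real^n\times\Real\times S^{n-1}$ define
\[
Q(\alpha,z)=\int_0^\alpha\nabla^2f(x-tre)\,e\,dt,\qquad \Theta(\alpha,z)=e^TQ(\alpha,z).
\]
With $z_k=(x_k,r_k,e_k)$ we have
\begin{equation}\label{eq:theta}
\Theta(\alpha_k,z_k)=1,\qquad g_{k+1}=r_k\big(e_k-Q(\alpha_k,z_k)\big).
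\end{equation}

An infinite orbit is called \emph{tame} if
\begin{itemize}
\item[(C1)] $\alpha_k\le A$ for all $k$ and some $A$;
\item[(C2)] $\sum_ks_k<\infty$.
\end{itemize}
A tame orbit converges, and its limit is critical because $r_k\le Ls_k$. Lemma \ref{lem:tame} in the Appendix shows that every infinite orbit converging to a Morse--Bott point is tame.

\section{Main Results}\label{sec:main}

Section \ref{sec:inv} splits tame orbits into two classes by means of a forward invariant set. Section \ref{sec:esc} gives an escape lemma for each class. Section \ref{sec:global} turns these local statements into global ones.

\subsection{Forward Invariance}\label{sec:inv}

Let $p$ be a critical point, $H=\nabla^2f(p)$, and let $E_a$ denote the eigenspace of $H$ for the eigenvalue $a$. For eigenvalues $a<b$ and $\mu\in(a,b)$ put $\mu'=a+b-\mu$ and
\[
\mathcal C(a,b,\mu)=\{e\in E_a\oplus E_b:\ \|e\|=1,\ e^THe=\mu\}.
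\]
We call $(a,b,\mu)$ \emph{$A$-admissible} if $a\ge0$ and $\mu,\mu'\ge1/A$.

\begin{lem}[Forward invariance]\label{lem:inv}
Let an infinite orbit satisfy C1, C2, converge to $p$, and lie in a ball on which $\nabla^2f$ is $M$-Lipschitz. Put $\lambda_k=s_k/2+\sum_{j>k}s_j$. Then
\begin{itemize}
\item[(a)] $\beta_k-M\lambda_k$ is non-decreasing, so the set $\Omega=\{(\beta,\lambda):\beta>M\lambda\}$ is forward invariant;
\item[(b)] if $(\beta_k,\lambda_k)$ never enters $\Omega$, then $r_{k+1}\le2MA^2r_k^2$ for all large $k$;
\item[(c)] if it enters $\Omega$, then $\mathrm{dist}(e_{2k},\mathcal C(a,b,\mu))\to0$ for some $A$-admissible triple.
\end{itemize}
\end{lem}

The lemma says that the variation of the Hessian can reduce $\beta$ only at the expense of the resource $\lambda$. No rate of convergence is assumed, which is what permits degenerate limits.

{\it Proof of Lemma \ref{lem:inv}.} {\it Part 1.} The matrices $H_k$ and $H_{k+1}$ are averages over two segments with the common endpoint $x_{k+1}$. Hence
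\[
\|H_{k+1}-H_k\|\le M(s_k+s_{k+1})/2=M(\lambda_k-\lambda_{k+1}).
\]
By (\ref{eq:basic}), $\beta_k=-e_{k+1}^TH_ke_k$ and $\beta_{k+1}e_k^Te_{k+2}=-e_k^TH_{k+1}e_{k+1}$. Symmetry of $H_k$ gives
\begin{equation}\label{eq:mono}
\beta_{k+1}\ge\beta_{k+1}\,e_k^Te_{k+2}\ge\beta_k-M(\lambda_k-\lambda_{k+1}),
\end{equation}
which proves (a).

If $\Omega$ is never entered, then $\beta_k\le M\lambda_k\to0$. Thus $r_{k+1}=\alpha_k\beta_kr_k\le r_k/2$ for large $k$. It follows that $\lambda_k\le2Ar_k$ and $r_{k+1}\le AM\lambda_kr_k\le2MA^2r_k^2$. This is (b).

{\it Part 2.} Suppose that $\Omega$ is entered. By (a) and (\ref{eq:decrease}), $\beta_k$ has a finite limit $\beta>0$. Then (\ref{eq:mono}) forces $e_{k+2}-e_k\to0$. By (\ref{eq:basic}), every limit point $(e,e',\mu,\mu')$ of $(e_{2k},e_{2k+1},\mu_{2k},\mu_{2k+1})$ satisfies
\[
He=\mu e-\beta e',\qquad He'=\mu'e'-\beta e,\qquad \mu,\mu'\ge1/A .
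\]
The plane spanned by $e,e'$ is therefore invariant under $H$, with eigenvalues $a<b$ such that
\[
a+b=\mu+\mu',\qquad ab=\mu\mu'-\beta^2,\qquad (\mu-a)(b-\mu)=\beta^2 .
\]
Only finitely many triples $(a,b,\mu)$ are possible, and their sets $\mathcal C(a,b,\mu)$ are compact and pairwise disjoint. The limit set of $e_{2k}$ is connected because $e_{2k+2}-e_{2k}\to0$, so it lies in one of them.

Finally, $r_{2k+2}/r_{2k}\to\beta^2/(\mu\mu')$. This limit is at most $1$ because $r_k\to0$. Hence $ab\ge0$, and $b>\mu>0$ gives $a\ge0$. $\square$

\subsection{Orbits escaping a neighborhood of the saddle}\label{sec:esc}

In both lemmas below we compare two orbits. The second is marked by a tilde, and $\Delta$ denotes differences, as in $\Delta x_k=\tilde x_k-x_k$. States are measured by $\|z\|=\|x\|+|r|+\|e\|$.

\begin{lem}[Escape from a zigzag]\label{lem:zig}
Let $p$ be a strict saddle, let $(a,b,\mu)$ be $A$-admissible, and put $\mathcal K=\{p\}\times\{0\}\times\mathcal C(a,b,\mu)$. There is $\delta>0$ such that the following set $E$ is null: the points whose orbit is infinite and satisfies C1 and
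\begin{itemize}
\item[(C3)] $\mathrm{dist}(z_{2k},\mathcal K)<\delta$ for all $k\ge0$.
\end{itemize}
\end{lem}

The point of the proof is that the method, although singular in $x$, is smooth in $z$ near $\mathcal K$.

{\it Proof of Lemma \ref{lem:zig}.} {\it Part 1.} Let $\mathcal K'$ be defined like $\mathcal K$ with $\mu'$ in place of $\mu$, and put $\beta^2=(\mu-a)(b-\mu)=\mu\mu'-ab$. For $z$ near $\mathcal K\cup\mathcal K'$ we have $\partial_\alpha\Theta>0$ on $[0,2A]$. The equation $\Theta=1$ then has a unique root $\alpha(z)$ in this interval, and $\alpha(z)$ is $C^1$. With $w=e-Q(\alpha(z),z)$ define
\[
F(z)=\big(x-\alpha(z)re,\ r\|w\|,\ w/\|w\|\big).
\]
On $\mathcal K$ and $\mathcal K'$ the norm $\|w\|$ equals $\beta/\mu$ and $\beta/\mu'$ respectively, so $F$ is $C^1$ near these sets. By (\ref{eq:theta}) and C1, the orbits under consideration obey $z_{k+1}=F(z_k)$ if $\delta$ is small.

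We have $F(p,0,e)=(p,0,S(e))$, where
\[
S(e)=\frac{(e^THe)e-He}{\|(e^THe)e-He\|}.
\]
A computation in the plane shows that $S$ exchanges $\mathcal C(a,b,\mu)$ and $\mathcal C(a,b,\mu')$, and that $S^2(e)=e$ for every unit $e\in E_a\oplus E_b$ with both components non-zero. At such $e$, the scalar $e^THe$ and the denominator of $S$ have zero derivative in directions orthogonal to $E_a\oplus E_b$. Consequently, at every point of $\mathcal C(a,b,\mu)$, the derivative of $S^2$ is the restriction to the tangent space of one and the same symmetric matrix
\[
\Gamma=\frac{(H-\mu I)(H-\mu'I)}{\beta^2}=I+\frac{(H-aI)(H-bI)}{\beta^2}.
\]
The $r$-component of $F^2(z)$, and its $x$-component minus $x$, are $r$ times $C^1$ functions. So at points of $\mathcal K$ the derivative of $F^2$ acts on a tangent vector $(\dot x,\dot r,\dot e)$ by
\begin{equation}\label{eq:lin}
\dot x\mapsto\dot x+O(|\dot r|),\qquad \dot r\mapsto q\dot r,\qquad \dot e\mapsto\Gamma\dot e+O(\|\dot x\|+|\dot r|),
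\end{equation}
where $q=\beta^2/(\mu\mu')\le1$. If two states lie within $5\delta$ of one point of $\mathcal K$, then (\ref{eq:lin}) describes the evolution of $\Delta z$ under $F^2$ up to an error $\omega(\delta)\|\Delta z\|$. Here $\omega(\delta)\to0$ as $\delta\to0$, by compactness of $\mathcal K$.

{\it Part 2.} Let $Hv=-\nu v$ with $\nu>0$, $\|v\|=1$. Since $a\ge0$, the vector $v$ is an eigenvector of $\Gamma$ with eigenvalue $1+(\nu+a)(\nu+b)/\beta^2>1$. Let $\Pi$ be the orthogonal projector onto the eigenspaces of $\Gamma$ with eigenvalues of modulus greater than $1$, and let $m>1$ be the least such modulus. Then $\Pi v=v$, and $\Pi$ vanishes on $E_a\oplus E_b$. For $\varepsilon\in(0,1)$ put
\[
U=\|\Pi\Delta e\|,\qquad W=\|(I-\Pi)\Delta e\|+\varepsilon^{-1}\|\Delta x\|+\varepsilon^{-2}|\Delta r| .
\]
Suppose that both states are within $\delta$ of $\mathcal K$ and $U\ge W$. Then $U\le2\delta$ and $\|\Delta z\|\le U+W\le4\delta$, so Part 1 applies. After two steps the new values satisfy
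\[
U^+\ge(m-C\varepsilon-2\omega(\delta))\,U,\qquad W^+\le(1+C\varepsilon+6\varepsilon^{-2}\omega(\delta))\,U .
\]
Choose $\varepsilon$ and then $\delta$ so small that $U^+\ge\frac{1+m}2U\ge W^+$. The set $\{U\ge W\}$ is then forward invariant, and $U$ grows geometrically in it. As $U\le2\delta$, no two points of $E$ can satisfy $U\ge W$ and $U>0$.

{\it Part 3.} Fix $x\in E$ with state $(x,r,e)$, and let $\tilde x=x+h\zeta$, where $\|\zeta\|=1$ and $\|\zeta-v\|<\delta$. As $h\downarrow0$,
\[
\Delta e=\frac hr(I-ee^T)\nabla^2f(x)\zeta+o(h)=\frac hr\big(-\nu v+O(\delta)\big)+o(h),
\]
because $|e^Tv|\le\delta$. Also $\|\Delta x\|+|\Delta r|\le Ch$ and $r<\delta$. If $\delta$ was chosen small enough in terms of $\varepsilon$ and $\nu$, then $U>W$ for all small $h$, uniformly in $\zeta$. So $\tilde x\notin E$, and the cone criterion applies. $\square$

\medskip
Outside $\Omega$ the map $F$ is singular, because $w$ tends to zero. There the speed of convergence takes the place of smoothness.

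\begin{lem}[Escape from quadratic convergence]\label{lem:quad}
Let $A,R\ge1$, and let $L,M\ge1$ bound the norm and the Lipschitz constant of $\nabla^2f$ on $\{\|x\|\le R+1\}$. There is $\delta>0$ such that the following set $E$ is null: the points whose orbit is infinite, lies in $\{\|x\|\le R\}$, converges to a strict saddle, and satisfies C1 and
\begin{itemize}
\item[(C4)] $r_0\le\delta$ and $r_{k+1}\le2MA^2r_k^2$ for all $k\ge0$.
\end{itemize}
\end{lem}

{\it Proof of Lemma \ref{lem:quad}.} Constants depend only on $A,L,M$. Take $\delta\le1/(4MA^2)$, so that $r_{k+1}\le r_k/2$. Let $x_0,\tilde x_0\in E$.

{\it Part 1.} For $t\in[0,A]$ we have
\[
e_k^T\nabla^2f(x_k-tr_ke_k)e_k\ge\mu_k-MAr_k\ge1/(2A).
\]
Together with (\ref{eq:theta}) this yields
\[
\frac{|\Delta\alpha_k|}{2A}\le|\Theta(\tilde\alpha_k,z_k)-\Theta(\alpha_k,z_k)|=|\Theta(\tilde\alpha_k,z_k)-\Theta(\tilde\alpha_k,\tilde z_k)|\le C\|\Delta z_k\| .
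\]
Since $\|\Delta e_k\|\le2\|\Delta g_k\|/r_k$, we obtain
\begin{equation}\label{eq:dalpha}
|\Delta\alpha_k|\le C\|\Delta x_k\|/r_k .
\end{equation}
The identity
\begin{equation}\label{eq:diff}
\Delta x_{k+1}=\Delta x_k-\tilde\alpha_k\Delta g_k-\Delta\alpha_k\,g_k
\end{equation}
now gives $\|\Delta x_{k+1}\|\le D\|\Delta x_k\|$ for a constant $D\ge2$. Reduce $\delta$ so that $2MA^2\delta\le D^{-8}$. Then $r_k,\tilde r_k\le\delta D^{-8k}$.

{\it Part 2.} Let $p=\lim x_k$, $H=\nabla^2f(p)$, and $Hv=-\nu v$ with $\nu>0$, $\|v\|=1$. We have $\|x_k-p\|\le2Ar_k$, and $\beta_k\le Cr_k$ by C4. By (\ref{eq:basic}),
\[
(\mu_k+\nu)\,v^Te_k=v^T(H_k-H)e_k+\beta_kv^Te_{k+1},
\]
so $|v^Tg_k|\le Cr_k^2$. Put $u_k=v^T\Delta x_k$ and $\eta_k=(r_k+\|\Delta x_k\|)\|\Delta x_k\|$. The Lipschitz bound on the Hessian gives
\begin{equation}\label{eq:dg}
|v^T\Delta g_k+\nu u_k|\le C\eta_k .
\end{equation}
Combining (\ref{eq:dalpha})--(\ref{eq:dg}) we find
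\[
|u_{k+1}|\ge(1+\tilde\alpha_k\nu)|u_k|-C\eta_k\ge|u_k|-C\eta_k .
\]

Fix $x_0$. Suppose that there are $\tilde x_0\in E$ with arbitrarily small $h=\|\Delta x_0\|>0$ and $|u_0|\ge h/2$. Choose $K$ with $h^{-1/4}\le D^K\le Dh^{-1/4}$. As $\eta_k\le\delta D^{-7k}h+D^{2k}h^2$,
\[
|u_K|\ge h/2-C\delta h-Ch^{3/2}\ge h/4-Ch^{3/2},
\]
after a last reduction of $\delta$. On the other hand $r_K,\tilde r_K\le h^2$, so (\ref{eq:dg}) gives $\nu|u_K|\le Ch^{3/2}$. For small $h$ these bounds are incompatible, and the cone criterion applies. $\square$

\begin{cor}\label{cor:local}
For every metric $P$ there is a null set $Z_P$ such that every tame orbit converging to a strict saddle meets $Z_P$.
\end{cor}

{\it Proof of Corollary \ref{cor:local}.} We may take $P=I$. For each integer $A\ge1$ and each set $\mathcal K$ as in Lemma \ref{lem:zig}, choose a finite union $\mathcal O$ of rational balls that contains $\mathcal K$ and lies in its $\delta$-neighborhood. The points whose orbit is infinite, satisfies C1 and has $z_{2k}\in\mathcal O$ for all $k$ form a null set. There are only countably many pairs $(A,\mathcal O)$. Let $Z_P$ be the union of these null sets and of the sets of Lemma \ref{lem:quad} for integers $A,R\ge1$. By Lemma \ref{lem:inv}(b),(c), a tail of every orbit in question starts in $Z_P$. $\square$

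\subsection{Avoidance from almost every initial point}\label{sec:global}

It remains to pull $Z_P$ back along the orbit. For a step $x'=x-\alpha d$ write $g=\nabla f(x)$, $d=Pg$, $g'=\nabla f(x')$ and $H=\nabla^2f(x)$. The step is \emph{regular} if
\[
J=\begin{pmatrix}I-\alpha PH&-d\\ g'^TPH&0\end{pmatrix}
\]
is invertible.

\begin{lem}[Preimages]\label{lem:pre}
Suppose that
\begin{itemize}
\item[(C5)] for almost every non-critical $x$, the step from $x$, if defined, either is regular or ends at a critical point that is not a strict saddle.
\end{itemize}
Then the initial points whose orbit stops at a strict saddle, or is tame and converges to one, form a null set.
\end{lem}

{\it Proof of Lemma \ref{lem:pre}.} Consider the $C^1$ map
\[
\Psi(x,\alpha)=\big(x-\alpha P\nabla f(x),\ \nabla f(x-\alpha P\nabla f(x))^TP\nabla f(x)\big).
\]
Its Jacobian is obtained from $J$ by adding $d^T\nabla^2f(x')$ times the upper block row to the last row. At a regular step $\Psi$ is therefore a local diffeomorphism, and $x$ is a $C^1$ function of $x'$, read off from $\Psi^{-1}(x',0)$. Countably many such functions cover all regular steps. Hence the points having a regular step into a given null set form a null set.

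Every strict saddle lies on one of the hypersurfaces
\[
\Sigma_i=\{y:\ \partial_if(y)=0,\ \nabla\partial_if(y)\ne0\},
\]
so the strict saddles form a null set. Let $Z^0$ be the union of this set, of $Z_P$, and of the exceptional set in C5. Let $Z^{j+1}$ consist of the points having a regular step into $Z^j$. All these sets are null. Each orbit in question has a first point $x_k$ in $Z^0$. By C5 the preceding steps are regular, so $x_0\in Z^k$. $\square$

\begin{thm}[Generic metric]\label{thm:metric}
Let Assumptions \ref{as:1}, \ref{as:2} hold. For almost every positive definite $P$, method (\ref{eq:method}) avoids all Morse--Bott strict saddles of $f$. If $f$ is real-analytic, then for almost every $P$ the initial points whose orbit converges to any strict saddle with $\sup_k\alpha_k<\infty$ also form a null set.
\end{thm}

{\it Proof of Theorem \ref{thm:metric}.} By Lemmas \ref{lem:pre} and \ref{lem:tame} it suffices to verify C5 for almost every $P$. The set of pairs $(x,P)$ violating the alternative in C5 is Borel. By Fubini's theorem we may therefore fix $x$ with $g\ne0$ and $\mathrm{rank}\,H\ge2$, and show that the bad $P$ form a null set. The linear map $P\mapsto d=Pg$ from symmetric matrices to $\Real^n$ is onto. We first discard a null set of vectors $d$, and then work in the fibres of this map.

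{\it Part 1.} We claim that for almost every $d$ the search does not end at a strict saddle. Apply Sard's theorem to the map $(y,t)\mapsto t(x-y)$ on $\Sigma_i\times(0,\infty)$. It shows that for almost every $d$ the search ray is transversal to every $\Sigma_i$. For almost every $d$ the ray also misses the codimension-two manifolds on which $\partial_if=\partial_jf=0$ with independent gradients.

At a strict saddle $y$ on such a ray, $\nabla^2f(y)$ thus has rank one and $\nabla^2f(y)d\ne0$. So $d^T\nabla^2f(y)d<0$, and (\ref{eq:exact}) excludes $x'=y$. We also discard the $d$ with $Hd\in\Real g$, which form a proper subspace because $\mathrm{rank}\,H\ge2$.

{\it Part 2.} Fix a remaining $d$ for which the search is defined. Then $\alpha$, $x'$ and $g'$ are constant on the fibre $\{P=P^T:Pg=d\}$. If $g'=0$, there is nothing to prove. Otherwise $g'\notin\Real g$, since $g'^Td=0<g^Td$. We can then pick $w$ with
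\[
w^Tg=0,\qquad w^Tg'\ne0,\qquad w^THd\ne0 .
\]
The matrix $P=dd^T/(g^Td)+ww^T$ belongs to the fibre. For this $P$ let $J(\xi,\tau)^T=0$. The last row gives $w^TH\xi=0$. The other rows then give $\xi\in\Real d$, whence $\xi=0$ and $\tau=0$. So $\det J$ is a non-zero polynomial on the fibre and vanishes only on a null subset of it. $\square$

\begin{thm}[Generic objective]\label{thm:tilt}
Let $f$ be real-analytic and $f_c(x)=f(x)-c^Tx$. For almost every $c\in\Real^n$, steepest descent on $f_c$ with $P=I$ and any exact line search avoids all strict saddles of $f_c$.
\end{thm}

{\it Proof of Theorem \ref{thm:tilt}.} If $\nabla^2f$ is a multiple of $I$ everywhere, it is constant. Then either there are no strict saddles or no step is defined. Assume now that $\nabla^2f$ is not a multiple of $I$ at some point $x_*$. By Sard's theorem, for almost every $c$ all critical points of $f_c$ are nondegenerate. By Lemmas \ref{lem:pre} and \ref{lem:tame} it remains to verify C5 for almost every $c$.

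For $x\ne x'$ put
\[
\sigma=x-x',\qquad y=\nabla f(x)-\nabla f(x'),\qquad \mu=\sigma^Ty/\|\sigma\|^2 .
\]
If $x\to x'$ is an exact step for $f_c$, then $\alpha=1/\mu$, $g=\mu\sigma$, $g'=\mu\sigma-y$ and $c=\nabla f(x)-\mu\sigma$. After scaling rows and columns of $J$, the step is regular if and only if
\[
\mathcal D(x,x')=\det\begin{pmatrix}\mu I-H&-\sigma\\ (\mu\sigma-y)^TH&0\end{pmatrix}\ne0,\qquad H=\nabla^2f(x).
\]
The function $\mathcal D$ is analytic on the connected set $\{x\ne x'\}$. Take $x=x_*$ and a unit vector $e$ such that $\mu_*=e^THe$ is neither zero nor an eigenvalue of $H$. Then
\[
t^{-2}\mathcal D(x_*,x_*-te)\to\mu_*\det(\mu_*I-H)\ne0\qquad(t\to0).
\]
So the zero set of $\mathcal D$ is null in $\Real^{2n}$, and so is its image under the smooth map $(x,x')\mapsto(x,\nabla f(x)-\mu\sigma)$. This image contains every pair $(x,c)$ that admits a non-regular step. Fubini's theorem gives C5 for almost every $c$. $\square$

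\begin{rmk}\normalfont
Corollary \ref{cor:local} holds for every metric. Genericity enters only through C5, which is the condition violated in Example \ref{ex:bad}. The good metrics and perturbations may be taken arbitrarily close to $I$ and $0$.
\end{rmk}

\section{Examples}\label{sec:ex}

We now combine avoidance with convergence, first for generic objectives and then for a problem whose saddles are not isolated.

\subsection{Convergence to local minimizers}

\begin{cor}\label{cor:min}
Let $f$ be real-analytic with $f(x)/\|x\|\to\infty$ as $\|x\|\to\infty$. For almost every $c$ and almost every $x_0$, Cauchy's method on $f_c$, with either standard line search, converges to a nondegenerate local minimizer.
\end{cor}

{\it Proof of Corollary \ref{cor:min}.} Locally in $c$, nondegenerate critical points form smooth branches $p_i(c)$, and countably many branches cover all of them. The gradient of $c\mapsto f_c(p_i(c))$ is $-p_i(c)$. Hence two distinct critical points share a critical value only for a null set of $c$.

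For the other $c$, every orbit is defined and bounded by coercivity. By (\ref{eq:decrease}) its cluster points are critical, and they share one value of $f_c$. So for almost every $c$ each orbit converges to a nondegenerate critical point. Theorem \ref{thm:tilt} completes the proof. $\square$

\subsection{Low-rank approximation}

Let $Y$ be a positive definite $N\times N$ matrix with distinct eigenvalues $y_i$, let $N\ge2$ and $1\le m\le N$, and consider
\[
f(X)=\tfrac14\|XX^T-Y\|_F^2,\qquad X\in\Real^{N\times m}.
\]
Here the exact step is a root of a cubic. We use the first stationary point.

Work in an eigenbasis of $Y$. The critical points satisfy $XX^TX=YX$. They form finitely many orbits of the orthogonal group acting on the right, indexed by sets $\mathcal I$ of at most $m$ eigenvalues. A representative has one column $\sqrt{y_i}$ times the $i$-th basis vector for each $i\in\mathcal I$, and zero columns otherwise. The Hessian form there is
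\[
\tfrac12\|XZ^T+ZX^T\|_F^2+\mathrm{tr}\big((XX^T-Y)ZZ^T\big).
\]
It splits into the following parts. An entry of $Z$ in a row $j\notin\mathcal I$ contributes its square times $y_i-y_j$ if it lies in the column belonging to $i\in\mathcal I$, and times $-y_j$ if it lies in a zero column. The rows in $\mathcal I$ contribute a non-negative form whose kernel is $\{XB:B^T=-B\}$, the tangent space of the orbit.

Thus every critical point is Morse--Bott. It is a strict saddle unless $\mathcal I$ consists of the $m$ largest eigenvalues, in which case it is a global minimizer. Assumption \ref{as:2} holds because the Hessian at $X=0$ is negative definite.

Along an infinite orbit, $f$ is monotone on each segment and its decrements tend to zero. A coercive polynomial is not constant on any segment, so $s_k\to0$. By Lemma \ref{lem:tame} the orbit converges. Theorem \ref{thm:metric} now shows that, for almost every metric and almost every $X_0$, the product $X_kX_k^T$ tends to the best rank-$m$ approximation of $Y$.

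\section{Conclusions}\label{sec:concl}

We have shown that steepest descent with exact line search avoids Morse--Bott strict saddles for almost every metric, and all strict saddles of a generic analytic objective in the Euclidean metric. The local part of the proof replaces linearization at the saddle by a forward invariant set, built from Akaike's quantity and the remaining path length, and by two escape lemmas.

The results have limits. They say nothing about orbits that approach a strict saddle which is not Morse--Bott with unbounded steps. Nor do they decide whether C5 can fail for a particular analytic objective in the Euclidean metric; for smooth objectives it can, by Example \ref{ex:bad}. Finally, the orthogonality of successive gradients is essential in Lemma \ref{lem:inv}, so inexact line searches are not covered.

\section{Appendix. Tame orbits}

\begin{lem}\label{lem:tame}
Let an infinite orbit with $s_k\to0$ have a cluster point $p$. Then $p$ is critical. The orbit is tame and converges to $p$ in each of the following cases:
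\begin{itemize}
\item[(i)] $p$ is Morse--Bott;
\item[(ii)] $f$ is real-analytic, $x_k\to p$ and $\sup_k\alpha_k<\infty$.
\end{itemize}
\end{lem}

{\it Proof of Lemma \ref{lem:tame}.} Near $p$ we have $r_k\le Ls_k$, so $p$ is critical. The numbers $V_k=f(x_k)-f(p)$ are positive and decrease to zero.

(i) On the critical manifold near $p$ the function $f$ is constant, and the non-zero eigenvalues of the Hessian have modulus at least some $\kappa>0$. For $x$ near $p$ let $\bar x$ be a nearest critical point. Then $x-\bar x$ is orthogonal to $\ker\nabla^2f(\bar x)$, and
\[
\nabla f(x)=\nabla^2f(\bar x)(x-\bar x)+O(\|x-\bar x\|^2).
\]
Hence, on some ball of radius $3\rho$ about $p$,
\[
|f(x)-f(p)|\le C\|\nabla f(x)\|^2,\qquad \|\nabla^2f(x)\nabla f(x)\|\ge\tfrac\kappa2\|\nabla f(x)\| .
\]

Let $k$ be large and $\|x_k-p\|<\rho$. Since $s_j\to0$, the points $x_{k+1},x_{k+2}$ lie in that ball and $\|H_ke_k\|\ge\kappa/4$. By (\ref{eq:decrease}),
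\[
r_k^2\le2L(V_k-V_{k+1}),\qquad r_{k+1}^2\le2LV_{k+1}\le2LV_k\le Cr_k^2 .
\]
Thus $V_{k+1}\le\gamma V_k$ with a constant $\gamma<1$. By (\ref{eq:basic}),
\[
\kappa/4\le\mu_k(1+r_{k+1}/r_k)\le C\mu_k,
\]
so $\alpha_k\le C$ and $s_k\le C\sqrt{V_k}$.

Start from a large $k$ with $x_k$ very close to $p$. As long as the orbit stays within distance $\rho$ of $p$, it travels a total length of at most $C\sqrt{V_k}$. It therefore stays there forever, and C1, C2 hold.

(ii) This is the standard argument of \cite{AMA}. The {\L}ojasiewicz inequality \cite{Loj} provides $\theta\in(0,1)$ such that $|f(x)-f(p)|^\theta\le C\|\nabla f(x)\|$ near $p$. With (\ref{eq:decrease}) it gives, for large $k$,
\[
V_k^{1-\theta}-V_{k+1}^{1-\theta}\ge(1-\theta)V_k^{-\theta}\frac{r_k^2}{2L}\ge\frac{r_k}{C}.
\]
So $\sum r_k<\infty$, and C2 follows from C1. $\square$

\end{document}
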